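\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\title{Residually finite groups of arbitrary lawlessness growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\newtheorem{qu}[thm]{Question}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\maketitle

\begin{abstract}
The lawlessness growth $\A_\Gamma(n)$ of a finitely generated group $\Gamma$ measures how far from the identity one must go in order to violate each nontrivial word of length at most $n$. We prove that every nondecreasing function $f:\N\to\N$ is equivalent to the lawlessness growth of a two-generator residually finite group. If $f$ is unbounded, the group can be chosen to be torsion-free and elementary amenable, or to be an amenable $p$-group for any given prime $p$. This removes the regularity hypotheses from the realization theorems of Bradford and Willis, whose groups are not residually finite, and answers their question about the residually finite case. We also construct $p$-groups of intermediate word growth whose lawlessness growth is arbitrarily fast.
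\end{abstract}

\section{Introduction}

A group $\Gamma$ is \emph{lawless} if every nontrivial word $w$ in a free group takes a nontrivial value on some tuple of elements of $\Gamma$. When $\Gamma$ is finitely generated, one can ask how long such a tuple has to be. The worst case over all words of length at most $n$ is the \emph{lawlessness growth} $\A_\Gamma(n)$, introduced by Bradford \cite{Brad}. It is a nondecreasing function, considered up to the equivalence $\approx$ recalled in Notation \ref{equiv}.

Bradford showed that $\A_\Gamma$ is bounded exactly when $\Gamma$ contains a nonabelian free group, and that it can tend to infinity arbitrarily slowly. Bradford and Willis \cite[Theorems 1.1 and 1.2]{BW} then realized an unbounded nondecreasing function $f$ as the lawlessness growth of an elementary amenable group under either of two hypotheses. The first is that $f(Mn)\geq Mf(n)$ for some $M\geq 2$ and all $n$. The second is that $f$ is surjective and $f(Mn)\leq Mf(n)$ for some $M\geq2$ and all $n$. Their groups are not residually finite, and they asked which functions occur for residually finite groups \cite[Question 1.6]{BW}. We show that all nondecreasing functions do.

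Throughout, a \emph{$p$-group} is a group in which every element has $p$-power order. A group is \emph{residually-$p$} if its homomorphisms to finite $p$-groups separate its elements.

\begin{thm}[Theorem \ref{main}] \label{intro-main}
Let $p$ be a prime and let $f:\N\to\N$ be any unbounded nondecreasing function. There are two-generator, residually-$p$, lawless groups $\Gamma_1$ and $\Gamma_2$ with $\A_{\Gamma_1}\approx\A_{\Gamma_2}\approx f$, such that:
\begin{itemize}
\item[(i)] $\Gamma_1$ is torsion-free and elementary amenable;
\item[(ii)] $\Gamma_2$ is an amenable $p$-group.
\end{itemize}
\end{thm}

Bounded functions are realized by the free group of rank two, so the question is answered completely. Even without residual finiteness, Theorem \ref{intro-main} gives growth types not covered by \cite{BW}. The first hypothesis above implies that $f(Cn)\geq 2f(n)$ for some constant $C$ and all $n$, and the second implies that $f(2n)/f(n)$ is bounded. Both consequences are invariant under $\approx$, and both fail for $f(n)=\min\{k! : k!\geq n\}$.

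We deduce Theorem \ref{intro-main} from a relative statement. Passing from a group $G$ to a group which maps onto $G$ can only slow down lawlessness growth. For residually-$p$ groups this turns out to be the only constraint, even if the kernel is required to be locally finite. In the next theorem $G$ may satisfy a law, in which case $\A_G$ is eventually infinite and condition (i) always holds.

\begin{thm}[Theorem \ref{ext}] \label{intro-ext}
Let $G$ be an infinite, finitely generated, residually-$p$ group, and let $f:\N\to\N$ be unbounded and nondecreasing. The following are equivalent:
\begin{itemize}
\item[(i)] $f\preceq\A_G$;
\item[(ii)] there are a finitely generated, residually-$p$, lawless group $\Gamma$ with $\A_\Gamma\approx f$, and an epimorphism $\Gamma\to G$ whose kernel is a locally finite $p$-group.
\end{itemize}
\end{thm}

The choice $G=\Z$ already gives residually finite elementary amenable groups of every unbounded lawlessness growth. For torsion examples we need a suitable $G$, which is supplied by the following.

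\begin{thm}[Theorem \ref{fast}] \label{intro-fast}
For every prime $p$ and every nondecreasing $f:\N\to\N$, there is a finitely generated, residually-$p$, lawless $p$-group $G$ of intermediate word growth with $\A_G\succeq f$.
\end{thm}

The group $\Gamma$ of Theorem \ref{intro-ext} is a diagonal product of $G$ with finite $p$-groups, one for each scale. Diagonal products were used to prescribe other asymptotic invariants by Kassabov and Pak \cite{KP} and by Brieussel and Zheng \cite{BZ}; for residual finiteness growth see \cite{BRS,BradRF}. Our finite factors are analogues of the sparse wreath products of \cite{Brad,BW}. From those papers we take the idea of delaying the failure of a law by placing noncommuting values of a generator far apart, and also a method for combining laws across scales. Two further ingredients make the estimates sharp for all $G$ and $f$. First, the support of the sparse generator is chosen at random in a group whose order is exponential in its diameter. A counting argument then shows that even certain very long words, evaluated on short elements, never combine two of its values. Second, the group in which the values lie is chosen by a minimality argument along the Frattini series, so we never need to compute the length of a shortest law.

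To our knowledge, the fastest lower bound previously available for residually finite lawless groups is that of Petschick \cite{Pet}: a tower of exponentials of height about $\log n$. It comes from $2$-groups whose element orders grow slowly, that is, from power words. As explained in \cite{Pet,BW}, the solution of the restricted Burnside problem limits what this approach can give. Theorem \ref{intro-fast} shows that residually finite $p$-groups themselves are subject to no such limit; the words we use are $p$th powers of iterated commutators. The groups in that theorem are variants of Grigorchuk's groups \cite{Gri84,Gri85} which, like Petschick's, act on trees of growing valency. In a related direction, Lodha \cite{Lod} has recently obtained arbitrarily fast growth for the analogous invariant of words with constants.

Theorem \ref{intro-fast} gives only a lower bound, and our proof of Theorem \ref{intro-ext} does not control word growth. We therefore leave the following open.

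\begin{qu}
Is every unbounded nondecreasing function equivalent to the lawlessness growth of a group of intermediate word growth?
\end{qu}

\section{Preliminaries}

We write $\N=\{1,2,\dots\}$, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. Groups act on the right. We fix a prime $p$, and let $F$ be the free group on $x,y$, with word length $|\cdot|$. For a group $\Gamma$ with finite generating set $S$ and for $1\neq w\in F$, put
\begin{align*}
\chi_\Gamma(w)&=\min\{|g|_S+|h|_S : g,h\in\Gamma,\ w(g,h)\neq1\},\\
\A_\Gamma(n)&=\max\{\chi_\Gamma(w) : 1\neq w\in F,\ |w|\leq n\},
\end{align*}
where $\min\emptyset=\infty$. A nontrivial word $w$ is a \emph{law} for $\Gamma$ if $\chi_\Gamma(w)=\infty$. We call it an \emph{$r$-law} if $\chi_\Gamma(w)>r$.

\begin{notn} \label{equiv}
For nondecreasing $f_1,f_2:\N\to\N\cup\{\infty\}$, the relation $f_1\preceq f_2$ means that some $K\in\N$ satisfies $f_1(n)\leq Kf_2(Kn)$ for all $n$. The relation $f_1\approx f_2$ means that $f_1\preceq f_2\preceq f_1$.
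\end{notn}

Changing $S$ alters $\chi_\Gamma$ by a bounded factor. For lawless $\Gamma$, replacing $F$ by a free group of larger finite rank does not change the class of $\A_\Gamma$ \cite[Remark 2.3]{Brad}. If $H$ is a quotient of $\Gamma$, equipped with the image of $S$, then lifting pairs of elements gives
\begin{equation} \label{quot}
\chi_\Gamma(w)\leq\chi_H(w)\qquad\text{for all }1\neq w\in F.
\end{equation}

For a finite alphabet $S$, an \emph{$S$-marked group} is a group together with an epimorphism onto it from the free group $F(S)$. Lengths in it are measured using the image of $S$. The \emph{diagonal product} of a family $(H_i)$ of $S$-marked groups is the image of $F(S)$ in $\prod_iH_i$. It maps onto each $H_i$, and a word which is an $r$-law for every $H_i$ is an $r$-law for the diagonal product.

The next lemma is the two-word case of a standard device; compare \cite[Lemma 2.2]{KT}.

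\begin{lem} \label{star}
For nontrivial $u,v\in F$ there is $c\in\{1,x,y\}$ such that the word $u*v:=[u,v^c]$ is nontrivial. It satisfies $|u*v|\leq2|u|+2|v|+4$, and in any group it vanishes at each pair at which $u$ or $v$ vanishes.
\end{lem}

\begin{proof}
The centralizer of $u$ is a maximal cyclic subgroup of $F$, so it is malnormal. If it contained $v$, $v^x$ and $v^y$, it would contain both $x$ and $y$, which is impossible. The other assertions are immediate.
\end{proof}

For a group $N$ put $\Phi(N)=N^p[N,N]$, and let $\Phi^k$ denote the $k$th iterate, with $\Phi^0(N)=N$. These are verbal subgroups, so a homomorphism $N\to N'$ maps $\Phi^k(N)$ into $\Phi^k(N')$. If $N$ is finitely generated, then so is $\Phi^k(N)$, and $N/\Phi^k(N)$ is a finite $p$-group. If $N$ is a finite $p$-group, then $\Phi^k(N)=1$ for large $k$. Since free groups are residually-$p$, we have $\bigcap_k\Phi^k(F)=1$.

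For a group $P$ and a finite group $B$, the wreath product $P\wr B=P^B\rtimes B$ is formed using the convention
\[
(b\phi b^{-1})(c)=\phi(cb)\qquad(\phi\in P^B;\ b,c\in B).
\]

\begin{thm}[Krasner--Kaloujnine \cite{KK}] \label{KK}
If a group $E$ has a homomorphism to a finite group $Q$ with kernel $P$, then $E$ embeds in $P\wr Q$.
\end{thm}

The homomorphism need not be surjective, because $P\wr Q'\leq P\wr Q$ whenever $Q'\leq Q$.

Finally, we check that two classical constructions preserve lawlessness growth. The first is in the spirit of \cite{NN}.

\begin{lem} \label{twogen}
Let $\Gamma$ be a lawless group generated by $s_0,\dots,s_{d-1}$, and let $\langle t\rangle$ be cyclic of finite order $N\geq d$. Then $\Gamma\wr\langle t\rangle$ has a two-generator subgroup $\Lambda$ with $\A_\Lambda\approx\A_\Gamma$.
\end{lem}

\begin{proof}
Define $\phi\in\Gamma^{\langle t\rangle}$ by $\phi(t^j)=s_j$ for $0\leq j<d$, with all other values trivial. Let $\Lambda=\langle\phi,t\rangle$. The function $t^j\phi t^{-j}$ has value $s_j$ at $1$. So each $g\in\Gamma$ is the value at $1$ of an element of $\Lambda\cap\Gamma^{\langle t\rangle}$ of length at most $2N|g|$, and $\A_\Lambda\leq2N\A_\Gamma$.

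Conversely, if $g\in\Lambda$, then $g^N$ lies in $\Gamma^{\langle t\rangle}$ and all its values have length at most $N|g|$. For $1\neq w\in F$, the word $w'=w(x^N,y^N)$ is nontrivial of length $N|w|$, and it follows that $\chi_\Gamma(w)\leq N\chi_\Lambda(w')$. Hence $\A_\Gamma(n)\leq N\A_\Lambda(Nn)$.
\end{proof}

\begin{lem} \label{torsfree}
Let $\Lambda=F/R$ be lawless and residually-$p$. Then $\widetilde\Lambda=F/[R,R]$ is torsion-free and residually-$p$, and $\A_{\widetilde\Lambda}\approx\A_\Lambda$.
\end{lem}

\begin{proof}
The first two properties are well known; we recall the arguments. Suppose $g\in F$ and $g^n\in[R,R]$ with $n\geq1$, and let $E=\langle g,R\rangle$. The group $E/[E,E]$ is free abelian and $E/R$ is cyclic, so $g\in[E,E]\leq R$. As $R/[R,R]$ is free abelian, $g\in[R,R]$.

The Magnus embedding \cite{Mag} realizes $\widetilde\Lambda$ as a subgroup of the restricted wreath product of $\Z^2$ by $\Lambda$. The elements of this wreath product are separated by its natural maps onto the groups $(\Z/p^j\Z)^2\wr Q$, where $Q$ ranges over the finite $p$-quotients of $\Lambda$. So $\widetilde\Lambda$ is residually-$p$.

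By (\ref{quot}), $\A_{\widetilde\Lambda}\leq\A_\Lambda$. If $g,h\in\widetilde\Lambda$ and $w(g,h)$ lies in the abelian normal subgroup $R/[R,R]$, then $(w*w)(g,h)=1$. Thus $\chi_\Lambda(w)\leq\chi_{\widetilde\Lambda}(w*w)$, and $\A_\Lambda(n)\leq\A_{\widetilde\Lambda}(8n)$.
\end{proof}

\section{Finite sparse wreath products} \label{blocks}

\subsection{Construction} \label{constr}

Let $S_0$ be a finite alphabet, and let $S=S_0\sqcup\{s,a\}$. Let $Q$ be an $S_0$-marked finite $p$-group of order $q$. Put
\[
B=B(Q)=C_p\wr Q=M\rtimes Q,\qquad M=C_p^{\,Q}.
\]
We mark $B$ by $S$ as follows. The letters of $S_0$ go to their images in $Q$, the letter $s$ goes to a generator of the copy of $C_p$ at $1\in Q$, and $a$ goes to the identity.

\begin{lem} \label{diam}
Each element of $Q$ is represented by a word over $S_0$ of length less than $q$. Each element of $M$ is represented by a word over $S_0\cup\{s\}$ of length at most $(p+1)q$.
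\end{lem}

\begin{proof}
The first claim is clear. Walking around a spanning tree of the Cayley graph of $Q$ gives a closed path at $1$, of length $2(q-1)$, which visits every vertex. At the first visit to each $c\in Q$, insert a power $s^{j_c}$ with $0\leq j_c<p$. The resulting word represents $\prod_c cs^{j_c}c^{-1}$, and every element of $M$ has this form.
\end{proof}

For the rest of this section fix a subset $D\subseteq B$ such that
\begin{equation} \label{Dsize}
1\in D\qquad\text{and}\qquad 9|D|<2^{q/2}.
\end{equation}

\begin{lem} \label{random}
There are $z_1,z_2,z_3\in M$ such that, for $c\in Q$ and $i,j\in\{1,2,3\}$, we have $z_i^{-1}cz_j\in D$ only if $i=j$ and $c=1$.
\end{lem}

\begin{proof}
Choose $z_1,z_2,z_3$ independently and uniformly from $M$. Fix $i$, $j$ and $b\in D$. The equation $z_i^{-1}cz_j=b$ forces $c$ to be the image of $b$ in $Q$, so consider this $c$. If $i\neq j$, the equation holds with probability $p^{-q}$. If $i=j$ and $c\neq1$, its solutions $z_i$, if there are any, form a coset of the centralizer of $c$ in $M$. This centralizer consists of the functions which are constant on left cosets of $\langle c\rangle$, so it has order at most $p^{q/2}$. In both cases the probability is at most $p^{-q/2}$. The conclusion therefore fails with probability at most $9|D|p^{-q/2}<1$.
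\end{proof}

Fix such elements and put $T=Qz_1\cup Qz_2\cup Qz_3\subseteq B$. Since $1\in D$, the $3q$ elements $cz_i$ are distinct. Moreover
\begin{equation} \label{sparse}
t^{-1}t'\notin D\qquad\text{for all distinct }t,t'\in T.
\end{equation}

Now let $P$ be a finite $p$-group and let $\xi,\eta\in P\wr Q$. Write $\xi=\alpha g$ and $\eta=\beta h$, with $\alpha,\beta\in P^Q$ and $g,h\in Q$. We encode the values of $\alpha$ and $\beta$ by elements of order $p$. Let $\widetilde P=P\wr\langle\tau\rangle$, where $\tau$ has order $p$. For $\lambda\in P$, let $\hat\lambda\in P^{\langle\tau\rangle}$ have value $\lambda$ at $1$ and be trivial elsewhere, and put $\tau_\lambda=\hat\lambda\tau\hat\lambda^{-1}$. Then $\tau_\lambda$ has order $p$, and
\begin{equation} \label{encode}
\tau_\lambda\tau^{-1}\in P^{\langle\tau\rangle},\qquad(\tau_\lambda\tau^{-1})(1)=\lambda.
\end{equation}

\begin{defn}
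Let $a\in\widetilde P^B$ be the function which is trivial outside $T$ and satisfies
\[
a(cz_1)=\tau_{\alpha(c)},\qquad a(cz_2)=\tau_{\beta(c)},\qquad a(cz_3)=\tau^{-1}\qquad(c\in Q).
\]
Put $H(\xi,\eta)=\langle B,a\rangle\leq\widetilde P\wr B$. This finite $p$-group is marked by $S$: the letters of $S_0\cup\{s\}$ go to their images in $B$, and the letter $a$ goes to the function $a$.
\end{defn}

\subsection{Laws and non-laws}

We first show that the pair $(\xi,\eta)$ can be recovered from elements of length $O(q)$, however large $P$ is.

\begin{lem} \label{witness}
If $w\in F$ and $w(\xi,\eta)\neq1$, then $\chi_{H(\xi,\eta)}(w)\leq14pq$.
\end{lem}

\begin{proof}
Put $a_i=z_iaz_i^{-1}$, so that $a_i(c)=a(cz_i)$ for $c\in Q$. Let $\xi'=a_1a_3g$ and $\eta'=a_2a_3h$. By Lemma \ref{diam}, each of $\xi',\eta'$ has length at most $4(p+1)q+2+(q-1)\leq7pq$.

Consider the elements $\phi c\in\widetilde P\wr B$ with $c\in Q$, $\phi\in\widetilde P^B$ and $\phi(Q)\subseteq P^{\langle\tau\rangle}$. They form a subgroup. This subgroup has a homomorphism to $P\wr Q$ given by $\phi c\mapsto\bar\phi c$, where $\bar\phi(c')=\phi(c')(1)$ for $c'\in Q$. By (\ref{encode}), the subgroup contains $\xi'$ and $\eta'$, and their images are $\xi$ and $\eta$. Hence $w(\xi',\eta')\neq1$.
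\end{proof}

Call a word over $S$, not necessarily reduced, \emph{$D$-small} if the image in $B$ of each of its contiguous subwords lies in $D$.

\begin{lem} \label{small}
Let $W_1,\dots,W_l$ be words over $S$, each trivial in $B$, whose concatenation is $D$-small. Then their images generate an elementary abelian $p$-subgroup of $H(\xi,\eta)$.
\end{lem}

\begin{proof}
Let $a^{\epsilon_1},\dots,a^{\epsilon_m}$ be the occurrences of $a^{\pm1}$ in $W_1\cdots W_l$, in order. Let $b_j\in B$ be the image of the prefix preceding the $j$th occurrence. As all the $W_i$ are trivial in $B$, each of them is equal in $H(\xi,\eta)$ to a product of some of the functions $b_ja^{\epsilon_j}b_j^{-1}$.

Fix $b\in B$. The value of the $j$th function at $b$ is $a(bb_j)^{\epsilon_j}$, which is trivial unless $bb_j\in T$. For $j<k$, the element $(bb_j)^{-1}(bb_k)$ is the image of a subword, so it lies in $D$. By (\ref{sparse}), those $bb_j$ which belong to $T$ are all equal. Thus the values of $W_1,\dots,W_l$ at $b$ lie in a single cyclic group of order $p$. Since this holds for every $b$, the lemma follows.
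\end{proof}

We now choose $P$ just large enough to violate all words up to a given length.

\begin{propn} \label{block}
Let $Q$ and $D$ be as in Subsection \ref{constr}, and suppose that $Q$ has a law of length at most $n$. Then there is an $S$-marked finite $p$-group $H$ such that:
\begin{itemize}
\item[(a)] $\A_H(n)\leq14pq$;
\item[(b)] $H$ has a law of length at most $p^3n$;
\item[(c)] if $W_1,\dots,W_l$ are words over $S$, each trivial in $B$, whose concatenation is $D$-small, then they generate an elementary abelian $p$-subgroup of $H$.
\end{itemize}
\end{propn}

\begin{proof}
For $k\geq0$ let
\[
V_k=\bigcap_{\pi\in\Hom(F,Q)}\Phi^k(\ker\pi)\ \leq\ \Phi^k(F).
\]
For large $k$, the group $V_k$ contains no nontrivial word of length at most $n$. Let $k$ be minimal with this property. Every law for $Q$ lies in $V_0$, so $k\geq1$, and there is a nontrivial $v\in V_{k-1}$ with $|v|\leq n$.

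For $\pi\in\Hom(F,Q)$, the group $P_\pi=\ker\pi/\Phi^k(\ker\pi)$ is a finite $p$-group with $\Phi^k(P_\pi)=1$. Use Theorem \ref{KK} to embed $F/\Phi^k(\ker\pi)$ in $P_\pi\wr Q$, and let $\xi_\pi,\eta_\pi$ be the images of $x,y$. Define $H$ to be the diagonal product of the finitely many groups $H(\xi_\pi,\eta_\pi)$. Then (c) follows from Lemma \ref{small}.

If $w\neq1$ and $|w|\leq n$, then $w\notin V_k$, so $w(\xi_\pi,\eta_\pi)\neq1$ for some $\pi$. Lemma \ref{witness} and (\ref{quot}) now give (a).

For (b), we show that $v^{p^3}$ is a law for each $\widetilde P_\pi\wr B$. Let $N=\widetilde P_\pi^B\rtimes M$ be the kernel of the projection of this group onto $Q$. Then $\Phi(N)\leq\widetilde P_\pi^B$, and $\Phi^2(N)$ lies in a direct power of $P_\pi$. Hence $\Phi^{k+2}(N)=1$. Given a homomorphism $\theta:F\to\widetilde P_\pi\wr B$, let $\pi'$ be its composite with the projection to $Q$. We have $v\in\Phi^{k-1}(\ker\pi')$, so $v^{p^3}\in\Phi^{k+2}(\ker\pi')$. As $\theta(\ker\pi')\leq N$, it follows that $\theta(v^{p^3})=1$.
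\end{proof}

\section{Controlling lawlessness growth in residually finite groups}

\subsection{Torsion groups of fast lawlessness growth}

Here we prove Theorem \ref{intro-fast}. The argument does not use Section \ref{blocks}. We start with the permutation groups which will act on the individual levels of a rooted tree.

\begin{lem} \label{rot}
For every $R\in\N$ there are a finite set $X$, permutations $\mu,\nu$ of $X$, and distinct points $o,o'\in X$ fixed by $\nu$, such that:
\begin{itemize}
\item[(a)] $\mu^p=\nu^p=1$, and $\langle\mu,\nu\rangle$ is a transitive metabelian $p$-group;
\item[(b)] no product of at most $R$ elements of $\langle\mu\rangle\cup\langle\nu\rangle$ takes $o$ to $o'$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\zeta\in\mathbb{C}$ be a primitive $p$th root of unity and let $\mathcal O=\Z[\zeta]$. The maps $\mu:z\mapsto\zeta z+1$ and $\nu:z\mapsto\zeta z$ of $\mathcal O$ have order $p$. They generate the group of all maps $z\mapsto\zeta^jz+c$ with $c\in\mathcal O$. So (a) holds for the induced permutations of $X=\mathcal O/p^N\mathcal O$, for every $N\geq1$.

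Let $Z\subseteq\mathcal O$ be the finite set of images of $0$ under products of at most $R$ elements of $\langle\mu\rangle\cup\langle\nu\rangle$. Choose $N$ with $Z\cap p^{N-1}\mathcal O=\{0\}$. The element $1-\zeta$ divides $p$ in $\mathcal O$ and is not a unit, so $p^N/(1-\zeta)$ lies in $p^{N-1}\mathcal O\setminus p^N\mathcal O$. Let $o$ and $o'$ be the classes of $0$ and $p^N/(1-\zeta)$ in $X$. Both are fixed by $\nu$, and $o'$ is not the class of any element of $Z$.
\end{proof}

Let $(R_i)_{i\geq1}$ be positive integers, and let $X_i,\mu_i,\nu_i,o_i,o_i'$ be given by Lemma \ref{rot} for $R=R_i$. Let $E=\mathbb F_p^2$. Choose nonzero linear forms $\omega_i:E\to\mathbb F_p$ whose kernels run periodically, with period $p+1$, through all $p+1$ lines of $E$.

Let $\mathcal T_i$ be the rooted tree whose levels below the root are the sets $X_{i,j}=X_i\times\dots\times X_j$ for $j\geq i$. The \emph{section} $g|_v$ of an automorphism $g$ at a vertex $v$ is defined by $(vv')g=(vg)(v'g|_v)$. It satisfies
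\begin{equation} \label{sections}
(gh)|_v=g|_v\,h|_{vg}.
\end{equation}
Define automorphisms $\sigma_i$ and $\delta_i(e)$ of $\mathcal T_i$, for $e\in E$, recursively as follows.
\begin{itemize}
\item[(i)] $\sigma_i$ acts on $X_i$ as $\mu_i$, and has trivial sections at all points of $X_i$.
\item[(ii)] $\delta_i(e)$ acts on $X_i$ as $\nu_i^{\omega_i(e)}$. Its section at $o_i$ is $\delta_{i+1}(e)$, its section at $o_i'$ is $\sigma_{i+1}^{\omega_i(e)}$, and its sections at the other points of $X_i$ are trivial.
\end{itemize}
Since $\nu_i$ fixes $o_i$ and $o_i'$, induction on the level shows that each $\delta_i$ is a homomorphism on $E$. Put $G_i=\langle\sigma_i,\delta_i(E)\rangle$. As generators we use the \emph{rooted letters} $\sigma_i^k$, for $0<k<p$, and the \emph{directed letters} $\delta_i(e)$, for $e\neq0$. For $g\in G_i$, let $\|g\|$ be the least number of directed letters in a word representing $g$.

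The rules (i) and (ii) express each section of a letter as a letter or as the empty word. Applying (\ref{sections}) letter by letter, without cancellation, we obtain the sections of a word. They are words of no greater length.

\begin{lem} \label{count}
Let $W$ be a word whose directed letters are $\delta_i(e_1),\dots,\delta_i(e_n)$, and let $j\geq i$. The sections of $W$ at the vertices of $X_{i,j}$ contain in total $n$ directed letters and $|\{l:\omega_j(e_l)\neq0\}|$ rooted letters.
\end{lem}

\begin{proof}
Each prefix of $W$ permutes $X_{i,j}$, so by (\ref{sections}) it is enough to consider a single letter. A rooted letter has only empty sections on this level. The letter $\delta_i(e)$ has section $\delta_{j+1}(e)$ at $o_i\cdots o_{j-1}o_j$, section $\sigma_{j+1}^{\omega_j(e)}$ at $o_i\cdots o_{j-1}o_j'$, and empty sections elsewhere on this level.
\end{proof}

The proofs of torsion and subexponential growth below adapt Grigorchuk's contraction arguments \cite{Gri84,Gri85}; see also \cite{BS}.

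\begin{propn} \label{tree}
Each $G_i$ is an infinite, residually-$p$ group of subexponential word growth, and is a $p$-group.
\end{propn}

\begin{proof}
The action of $G_i$ on $X_{i,j}$ factors through the iterated permutational wreath product of the finite $p$-groups $\langle\mu_l,\nu_l\rangle$, for $i\leq l\leq j$. So $G_i$ is residually-$p$.

\emph{Infinitude.} Taking the section at $o_i$ is a homomorphism from the stabilizer of $o_i$ in $G_i$ to $G_{i+1}$. Its image contains $\delta_{i+1}(E)$. Let $g$ be a shortest word taking $o_i$ to $o_i'$. Each of its letters moves the point to which it is applied, and so has trivial section there. Hence $g|_{o_i}=1$. Thus $g\delta_i(e)g^{-1}$ fixes $o_i$ and has section $\sigma_{i+1}^{\omega_i(e)}$ there. So for every $i$, a proper subgroup of $G_i$ maps onto $G_{i+1}$. It follows that every $G_i$ is infinite.

\emph{Torsion.} We prove that $g\in G_i$ has $p$-power order by induction on $n=\|g\|$, for all $i$ at once. The case $n=0$ is clear. Otherwise, represent $g$ by a word $W$ as in Lemma \ref{count}, and choose $j\geq i$ with $\omega_j(e_1)=0$. Let $v\in X_{i,j}$ lie in a cycle of $g$ of length $\ell$, which is a power of $p$. Then $g^\ell|_v$ is the product of the sections of $W$ at the $\ell$ distinct vertices of the cycle. By Lemma \ref{count}, this product has at most $n-1$ rooted letters.

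If it has none, it lies in $\delta_{j+1}(E)$, which has exponent dividing $p$. Otherwise we may permute it cyclically to begin with a rooted letter, and then merge adjacent directed letters. This gives a conjugate with at most $n-1$ directed letters, to which the inductive hypothesis applies. In either case $g^\ell|_v$ has $p$-power order. As $v$ was arbitrary, so does $g$.

\emph{Growth.} Let $\gamma_i(n)$ be the number of $g\in G_i$ with $\|g\|\leq n$. This function is submultiplicative and is at most $p^{3n+1}$. Hence $\lambda_i=\lim_n n^{-1}\log\gamma_i(n)$ exists, and $\lambda=\sup_i\lambda_i$ is finite. Fix $i$, and put $m=|X_{i,i+p}|$ and $\theta=p/(p+1)$.

Let $\|g\|=n$, and represent $g$ by a word $W$ as before. Some $\omega_j$ with $i\leq j\leq i+p$ vanishes on at least $n/(p+1)$ of $e_1,\dots,e_n$. The sections of $W$ on $X_{i,j}$ then have at most $\theta n$ rooted letters in total. A word with $r$ rooted letters represents an element $g'$ with $\|g'\|\leq r+1$. Therefore $\sum_{v\in X_{i,j}}\|g|_v\|\leq\theta n+m$. By Lemma \ref{count}, such sums do not increase on passing to deeper levels, so
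\[
\sum_{v\in X_{i,i+p}}\|g|_v\|\leq\theta n+m.
\]
The element $g$ is determined by its action on $X_{i,i+p}$ and its sections there. Given $\epsilon>0$, choose $C$ with $\gamma_{i+p+1}(r)\leq C\exp((\lambda+\epsilon)r)$ for all $r\geq0$. Then
\[
\gamma_i(n)\leq m!\,(n+m+1)^m\,C^m\exp\big((\lambda+\epsilon)(\theta n+m)\big).
\]
It follows that $\lambda_i\leq\theta\lambda$ for all $i$, and so $\lambda=0$. Since $\|g\|$ is at most the word length of $g$, the word growth of $G_i$ is subexponential.
\end{proof}

\begin{thm} \label{fast}
For every prime $p$ and every nondecreasing $f:\N\to\N$, there is a finitely generated, residually-$p$, lawless $p$-group $G$ of intermediate word growth with $\A_G\succeq f$.
\end{thm}

\begin{proof}
Take $R_i=64^if(64^i)$ and $G=G_1$. By Proposition \ref{tree}, $G$ is an infinite torsion group of subexponential growth. It is not virtually nilpotent, so by Gromov's theorem \cite{Gro} its growth is not polynomial. Zelmanov \cite{Zel} proved that a finitely generated residually-$p$ torsion group satisfying a law is finite. Hence $G$ is lawless.

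Define $c_0=x$ and $c_{j+1}=c_j*c_j$. By Lemma \ref{star}, $c_j$ is a nontrivial element of the $j$th derived subgroup of $F$, and $|c_j|\leq8^j$. We claim that $c_{2i}^{\,p}$ is an $f(64^i)$-law for $G$, for every $i\geq1$.

Let $|g|+|h|\leq f(64^i)$ and put $k=c_{2i}(g,h)$. Then $k$ has length at most $R_i$. It acts trivially on $X_{1,i}$, since $G$ acts on this level through a soluble group of derived length at most $2i$. Let $v$ be a vertex of the preceding level and let $z\in X_i$. The section $k|_v\in G_i$ is represented by a word of length at most $R_i$. By Lemma \ref{rot}(b), the images of $z$ under the prefixes of this word cannot include both $o_i$ and $o_i'$. So $k|_{vz}$ is a product of directed letters only, or of rooted letters only. In either case $(k|_{vz})^p=1$. Hence $k^p=1$, as claimed.

Thus $\A_G(64^ip)>f(64^i)$ for all $i\geq1$. Given $n$, choose $i\geq1$ with $n\leq64^i\leq64n$. Then $f(n)\leq\A_G(64pn)$.
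\end{proof}

\subsection{Extensions of prescribed lawlessness growth}

We next assemble the groups of Proposition \ref{block} to prove Theorem \ref{intro-ext}.

\begin{thm} \label{ext}
Let $G$ be an infinite, finitely generated, residually-$p$ group, and let $f:\N\to\N$ be unbounded and nondecreasing. The following are equivalent:
\begin{itemize}
\item[(i)] $f\preceq\A_G$;
\item[(ii)] there are a finitely generated, residually-$p$, lawless group $\Gamma$ with $\A_\Gamma\approx f$, and an epimorphism $\Gamma\to G$ whose kernel is a locally finite $p$-group.
\end{itemize}
\end{thm}

\begin{proof}
By (\ref{quot}), (ii) implies (i). Assume (i). Mark $G$ by an alphabet $S_0$ of size $d$, and extend the marking to $S=S_0\sqcup\{s,a\}$ by sending $s$ and $a$ to $1$.

\medskip\noindent\emph{Step 1: the parameters.}
Choose $K\in\N$ with $f(n)\leq K\A_G(Kn)$ for all $n$, and put $n_m=4^mK$. For each $m\geq1$ there is a nontrivial $u_m\in F$ with
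\[
|u_m|\leq n_m\qquad\text{and}\qquad\chi_G(u_m)\geq f(4^m)/K.
\]
Fix $\kappa\in\N$ with $(8d+20)^{2/\kappa}\leq2^{1/4}$. Whenever $f(4^i)\geq2K$, let $q_i$ be the largest power of $p$ not exceeding $f(4^i)/(2K)$, and let $r_i=\lfloor q_i/\kappa\rfloor$. Both sequences are nondecreasing and unbounded, and
\begin{equation} \label{params}
\frac{f(4^i)}{2pK}<q_i\leq\frac{f(4^i)}{2K},\qquad\chi_G(u_i)\geq2q_i>r_i.
\end{equation}
Being infinite and residually-$p$, the group $G$ has arbitrarily large finite $p$-quotients, and hence has quotients of every $p$-power order. Let $Q_i$ be a quotient of order $q_i$, with the induced marking, and let $B_i=B(Q_i)$. Every pair of elements of $Q_i$ lifts to a pair in $G$ of total length less than $2q_i$. By (\ref{params}), $u_i$ is therefore a law for $Q_i$.

\medskip\noindent\emph{Step 2: the group.}
Let
\[
U_i=\{x^{pq_i}\}\cup\{u_m^p:1\leq m\leq r_i\}\subseteq F.
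\]
For $u\in U_i$ and words $g,h$ over $S$ of total length at most $r_i$, form the word $u(g,h)$ by substitution, without cancellation. Let $D_i$ be the set of images in $B_i$ of all subwords, including the empty one, of all these words. Thus every such $u(g,h)$ is $D_i$-small. In particular, taking $u=x^{pq_i}$, every word over $S$ of length at most $r_i$ is $D_i$-small.

There are at most $r_i+1\leq2q_i$ choices for $u$, and at most $(2d+5)^{2r_i}$ choices for $(g,h)$. The length $\ell$ of $u(g,h)$ satisfies
\[
\ell+1\leq pr_i(q_i+4^{r_i}K)+1\leq3pKq_i^2\,4^{r_i},
\]
and a word of length $\ell$ has at most $(\ell+1)^2$ subwords. By the choice of $\kappa$,
\[
|D_i|\leq18p^2K^2q_i^5\,(8d+20)^{2r_i}\leq18p^2K^2q_i^5\,2^{q_i/4}.
\]
So there is $m_0\geq1$ such that for all $i\geq m_0$, the number $q_i$ is defined and $9|D_i|<2^{q_i/2}$. For these $i$, apply Proposition \ref{block} to $Q_i$, $D_i$ and $n_i$, and call the resulting group $H_i$.

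Let $\Gamma$ be the diagonal product of $G$ and the groups $H_i$, for $i\geq m_0$. It is finitely generated and residually-$p$, and it maps onto $G$.

\medskip\noindent\emph{Step 3: the kernel.}
Let $J\leq F(S)$ be a finitely generated subgroup with trivial image in $G$. Then $J$ has trivial image in each $Q_i$, so $\Phi(J)$ has trivial image in each $B_i$. Choose words $W_1,\dots,W_l$ generating $\Phi(J)$. For all sufficiently large $i$, their concatenation has length at most $r_i$ and so is $D_i$-small. By Proposition \ref{block}(c), $\Phi^2(J)$ then has trivial image in $H_i$. The finitely many remaining $H_i$ are finite $p$-groups, so $\Phi^k(J)$ has trivial image in $\Gamma$ for some $k$. The image of $J$ in $\Gamma$ is thus a finite $p$-group. This proves that the kernel of $\Gamma\to G$ is a locally finite $p$-group.

\medskip\noindent\emph{Step 4: the upper bound.}
For $m\geq m_0$, Proposition \ref{block}(a) together with (\ref{quot}) and (\ref{params}) gives
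\begin{equation} \label{upper}
\A_\Gamma(4^m)\leq\A_{H_m}(n_m)\leq14pq_m\leq7pf(4^m).
\end{equation}
In particular $\Gamma$ is lawless.

\medskip\noindent\emph{Step 5: the lower bound.}
Fix $m\geq m_0$. We divide the factors of $\Gamma$ into three families, and find an $r_m$-law of length $O(4^m)$ for each family.

(1) \emph{The groups $H_i$ with $i\leq m$.} Here we argue as in \cite[Lemma 4.5]{BW}. By Proposition \ref{block}(b), $H_i$ has a law $w_i$ with $|w_i|\leq p^3n_i$. Put $v_{m_0}=w_{m_0}$, and $v_i=v_{i-1}*w_i$ for $i>m_0$. Then $v_m$ is a law for all of $H_{m_0},\dots,H_m$. We have $|v_i|\leq6p^3n_i$ by induction, because
\[
12p^3n_{i-1}+2p^3n_i+4=5p^3n_i+4\leq6p^3n_i.
\]

For the other two families, let $g,h$ be words over $S$ of total length at most $r_m$. Note that $r_m\leq r_i$ for $i>m$.

(2) \emph{The group $G$, and the groups $H_i$ with $i>m$ and $r_i\geq m$.} By (\ref{params}), $u_m(g,h)$ is trivial in $G$, and hence in $Q_i$. So $u_m^p(g,h)$ is trivial in $B_i$. This word is $D_i$-small, since $u_m^p\in U_i$. By Proposition \ref{block}(c), its $p$th power is trivial in $H_i$. Thus $u_m^{p^2}$ is an $r_m$-law for this family. Its length is at most $p^2n_m$.

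(3) \emph{The groups $H_i$ with $i>m$ and $r_i<m$.} For these, $q_i<\kappa(r_i+1)\leq\kappa m$. Let $e_m$ be the least power of $p$ with $e_m\geq\kappa m$, so that $q_i$ divides $e_m$. The word $g^{pq_i}$ is trivial in $B_i$ and is $D_i$-small. By Proposition \ref{block}(c), $g^{p^2q_i}$ is trivial in $H_i$. Thus $x^{p^2e_m}$ is an $r_m$-law for this family. Its length is at most $p^3\kappa m$.

By Lemma \ref{star}, the word
\[
\big(v_m*u_m^{p^2}\big)*x^{p^2e_m}
\]
is an $r_m$-law for every factor, and so for $\Gamma$. Its length is at most $4^mC$, where $C\in\N$ does not depend on $m$. Using (\ref{params}), we obtain
\begin{equation} \label{lower}
\A_\Gamma(4^mC)\geq r_m+1>\frac{q_m}{\kappa}>\frac{f(4^m)}{2pK\kappa}.
\end{equation}

Finally, given $n\in\N$, choose $m\geq m_0$ with $n\leq4^m\leq4^{m_0}n$. By (\ref{upper}), (\ref{lower}) and monotonicity,
\[
\A_\Gamma(n)\leq7p\,f(4^{m_0}n)\qquad\text{and}\qquad f(n)\leq2pK\kappa\,\A_\Gamma(4^{m_0}Cn).
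\]
Hence $\A_\Gamma\approx f$.
\end{proof}

\begin{ex}
The first Grigorchuk group is an infinite residually finite $2$-group whose lawlessness growth is at least of order $n^{2/3}$ \cite[Theorem 1.4]{Brad}. So every unbounded nondecreasing $f\preceq\lceil n^{2/3}\rceil$ is, up to equivalence, the lawlessness growth of a finitely generated residually finite $2$-group which maps onto the Grigorchuk group with locally finite kernel.
\end{ex}

\subsection{Two-generator groups of prescribed lawlessness growth}

It remains to deduce Theorem \ref{intro-main}. From Theorem \ref{fast} we need neither lawlessness nor superpolynomial growth, so the following proof does not depend on the theorems of Zelmanov and Gromov.

\begin{thm} \label{main}
Let $p$ be a prime and let $f:\N\to\N$ be any unbounded nondecreasing function. There are two-generator, residually-$p$, lawless groups $\Gamma_1$ and $\Gamma_2$ with $\A_{\Gamma_1}\approx\A_{\Gamma_2}\approx f$, such that:
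\begin{itemize}
\item[(i)] $\Gamma_1$ is torsion-free and elementary amenable;
\item[(ii)] $\Gamma_2$ is an amenable $p$-group.
\end{itemize}
\end{thm}

\begin{proof}
We always apply Lemma \ref{twogen} with $N$ a power of $p$. Then each of the following properties passes from $\Gamma$ to $\Gamma\wr C_N$, and so to the subgroup $\Lambda$: being residually-$p$, being a $p$-group, being amenable, and being elementary amenable.

For (i), apply Theorem \ref{ext} with $G=\Z$. Its first condition holds because $[x,y]$ is a law for $\Z$. The resulting group is (locally finite)-by-cyclic, so it is elementary amenable. Lemma \ref{twogen} gives a two-generator, residually-$p$, elementary amenable group $\Lambda=F/R$ with $\A_\Lambda\approx f$. Let $\Gamma_1=F/[R,R]$. This group maps onto $\Lambda$ with abelian kernel, so it is elementary amenable. Its remaining properties follow from Lemma \ref{torsfree}.

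For (ii), let $G$ be the group of Theorem \ref{fast}. It is an infinite residually-$p$ group with $f\preceq\A_G$, so Theorem \ref{ext} applies and gives a group $\Gamma$ with $\A_\Gamma\approx f$. The group $G$ is a $p$-group, and it is amenable because its word growth is subexponential. The kernel of $\Gamma\to G$ is a locally finite $p$-group. Hence $\Gamma$ is an amenable $p$-group. Applying Lemma \ref{twogen} to $\Gamma$ gives $\Gamma_2$.
\end{proof}

\end{document}
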